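\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{{\mathbf{R}^n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp asymptotics for anisotropic fast diffusion]
{Sharp relative-error asymptotics for anisotropic fast diffusion:
dynamics on a cigar without an explicit profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how quickly solutions of the anisotropic fast diffusion equation
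$u_t=\sum_i m_i^{-1}\p_i^2u^{m_i}$ on $\Rn$ approach the self-similar solution of
equal mass. Convergence is known, but without a rate. We show that the uniform
relative error decays like a power of time throughout the mass-preserving range,
and that the optimal exponent is the spectral gap of the linearized flow.
Following Denzler, Koch and McCann, we pass to a manifold with a cylindrical end
on which the equation is uniformly parabolic. The profile is not explicit and the
linearization has no known symmetrizing weight, so their spectral calculation is
replaced by a barrier, which comes from time translation, and by a dissipation
identity for the adjoint flow. We compute the optimal exponent in an explicit
region, which in the plane is $m_1+m_2>1$. We also compute it near every
isotropic equation but one, where we obtain the sharp rate $1/t$ modulo
translations.
\end{abstract}

\maketitle

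\section{Introduction}

Diffusion in a medium whose conductivity law changes from one axis to another is
modelled by the equation
\begin{equation}\label{afd}
u_t=\sum_{i=1}^n\frac1{m_i}\,\p_i^2\,u^{m_i}
\end{equation}
for a nonnegative density $u(t,x)$ on $[0,\infty[\,\times\Rn$, $n\ge2$. (The
factors $1/m_i$ can be removed by stretching the axes.) We label the axes so that
the numbers $\eps_i:=1-m_i$ increase with $i$, and we work in the fast,
mass-preserving range
\begin{equation}\label{range}
0<\eps_1\le\dots\le\eps_n<1,\qquad E:=\eps_1+\dots+\eps_n<2 .
\end{equation}

For equal exponents the long-time behaviour is well understood. The Barenblatt
solution attracts all solutions of the same mass \cite{FK}. Sharp integral rates
go back to Carrillo and Toscani \cite{CT}, Otto \cite{Otto}, and del Pino and
Dolbeault \cite{dPD}, and rates in relative error were found in
\cite{CV,KM,BBDGV}. Denzler, Koch and McCann \cite{DKM} obtained the exact rate
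in relative error, together with higher asymptotics. They viewed the rescaled
equation as a smooth dynamical system on a cigar-shaped manifold, whose
linearization has the spectrum computed in \cite{DM}.

For unequal exponents the theory is qualitative. After work of Song and Jian
\cite{SJ05,SJ06} on the Cauchy problem, Feo, V\'azquez and Volzone \cite{FVV}
constructed a unique self-similar solution of each mass and proved that it
attracts in $L^1$. They have since treated slow and mixed exponents
\cite{FVVs,FVVm}. V\'azquez \cite{V} determined the tail of the profile and proved
convergence in relative error under a decay assumption on the data. To our
knowledge no rate of convergence has been established in the range \eqref{range}
once two exponents differ. The isotropic proofs use the formula for the profile,
an entropy minimized by it, or Newtonian potentials, and none of these is
available. Our purpose is to determine the rate by means of the idea of
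\cite{DKM}.

Put
\begin{equation}\label{exps}
\alpha=\frac n{2-E},\qquad \beta_i=\frac{1+\alpha\eps_i}2,
\qquad\text{so that}\quad \sum_i\beta_i=\alpha .
\end{equation}
In the variables $\tau=\log t$, $y_i=t^{-\beta_i}x_i$ (for short,
$y=t^{-\beta}x$) and $v=t^\alpha u$, equation \eqref{afd} becomes
\begin{equation}\label{resc}
v_\tau=\sum_i\Big[\frac1{m_i}\p_i^2v^{m_i}+\beta_i\,\p_i(y_iv)\Big].
\end{equation}
The self-similar solution with the mass of $u$ is
$U(t,x)=t^{-\alpha}F(t^{-\beta}x)$, where $F$ is a stationary solution of
\eqref{resc}. We consider data $u_0\not\equiv0$ such that, for some $K$,
\begin{equation}\label{tail}
0\le u_0\le \frac K{1+\rho},\qquad\text{where}\quad
\rho(x):=\sum_i|x_i|^{2/\eps_i},
\end{equation}
and we measure the error, allowing for a translation $\bar x$, by
\[
\Err(t;\bar x):=\sup_{x\in\Rn}\Big|\frac{u(t,x+\bar x)}{U(t,x)}-1\Big|,
\qquad \Err(t):=\Err(t;0).
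\]
Bounded data of compact support satisfy \eqref{tail}. Conversely, $\Err(t)$ is
finite only if $u(t)$ obeys a bound of the form \eqref{tail}.

\begin{theorem}[Optimal rate in relative error]\label{t1}
Assume \eqref{range}. There is a number
$\lambda_*\in\,]0,\min\{1,\beta_1\}]$, depending only on the exponents, with the
following properties.
\begin{enumerate}
\item[(a)] If $u_0$ satisfies \eqref{tail}, then $\Err(t)=O(t^{-\lambda})$ as
$t\to\infty$ for every $\lambda<\lambda_*$.
\item[(b)] If moreover $\lambda_*<1$, then for some $\delta>0$, uniformly in $x$,
\[
\frac{u(t,x)}{U(t,x)}=1+\sum_{j}t^{-\lambda_j}(\log t)^{k_j}\,w_j(t^{-\beta}x)
+O(t^{-\lambda_*-\delta}).
\]
The sum is finite, $\re\lambda_j=\lambda_*$, the $k_j\ge0$ are integers, and the
$w_j$ are smooth and bounded.
\item[(c)] For every mass there are data satisfying \eqref{tail} with
$\liminf_{t\to\infty}t^{\lambda_*}\Err(t)>0$.
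\end{enumerate}
The number $\lambda_*$ is the spectral gap of the linearization of \eqref{resc}
about $F$, described in Theorem~\ref{gap}.
\end{theorem}

The two upper bounds on $\lambda_*$ come from symmetries. Translating $U$ along
the first axis produces an error of order $t^{-\beta_1}$, and translating it in
time produces an error of order $1/t$. The next two theorems give conditions
under which nothing decays more slowly than these.

\begin{theorem}[Exact rate and first correction]\label{t2}
In addition to \eqref{range}, assume that
\begin{equation}\label{mc}
E+\eps_n-\eps_1<1,\qquad\text{or that}\quad n=2\ \text{ and }\ E<1 .
\end{equation}
Then $\lambda_*=\beta_1<1$. There is $\delta>0$ such that, if $u_0$ satisfies
\eqref{tail} and has center of mass $\bar x$, then
$\Err(t;\bar x)=O(t^{-\beta_1-\delta})$. Consequently
$\Err(t)=O(t^{-\beta_1})$, and uniformly in $y$
\begin{equation}\label{corr}
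\lim_{t\to\infty}t^{\beta_1}\Big(\frac{u(t,t^\beta y)}{U(t,t^\beta y)}-1\Big)
=-\sum_{j:\ \eps_j=\eps_1}\bar x_j\,\p_j\log F(y).
\end{equation}
\end{theorem}

For equal exponents, \eqref{mc} reduces to $m>1-\frac1n$. This is the range in
which Otto's entropy \cite{Otto} is strictly inside the displacement convex
regime, and in which translation is the only slowest mode. Our last result
extends \cite[Thm.~1.1]{DKM} to an open set of anisotropic equations, on both
sides of that threshold.

\begin{theorem}[The rate $1/t$ near the isotropic equations]\label{t3}
Fix $m\in\,]\frac{n-2}n,1[$ with $m\neq\frac n{n+2}$. If all $m_i$ are
sufficiently close to $m$, then data satisfying \eqref{tail} give
\[
\Err(t;\bar x)=O(1/t).
\]
Here $\bar x$ is the center of mass of $u_0$ if $m>\frac n{n+2}$, and $\bar x=0$
if $m<\frac n{n+2}$. In both cases $\lambda_*=\min\{1,\beta_1\}$ and
$\Err(t)=O(t^{-\lambda_*})$.
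\end{theorem}

\begin{remark}[What is left open]
We expect $\lambda_*=\min\{1,\beta_1\}$ in the whole range \eqref{range}, but we
prove this formula only in the regions of Theorems \ref{t2} and \ref{t3}.
Elsewhere the optimal exponent is identified as an eigenvalue without being
computed, and if it equals $1$ we do not reach the endpoint in
Theorem~\ref{t1}(a).
\end{remark}

\section{Difficulties, plan of the proofs, and notation}

The diffusivities $F^{-\eps_i}$ in the linearization of \eqref{resc} grow at
infinity, each at its own rate. In \cite{DKM}, and independently in work of
Bonforte, Grillo and V\'azquez \cite{BGV}, the corresponding degeneracy is removed
by dividing by the profile and taking the principal part of the operator as a
Riemannian metric. Here that metric is
\begin{equation}\label{metric}
g=\sum_iF^{\eps_i}\,dy_i^2 .
\end{equation}
It is neither explicit nor conformally flat in the given coordinates. However,
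the scaling which changes the mass becomes an isometry of $g$ near infinity, and
this is enough for uniform estimates (Sections \ref{s-prof} and \ref{s-cigar}).

The spectrum presents the real difficulty, since we can neither separate variables
nor use self-adjointness. We show that $\p_tU$ is comparable to $U$ far out on the
cigar. It therefore serves as a barrier there, and it confines the essential
spectrum to $\{\re\le-1\}$ (Section~\ref{s-spec}). The barrier is exploited by
adding and subtracting a compactly supported potential, a device developed
systematically in \cite{GMM}. Theorem~\ref{t1} follows in Section~\ref{s-t1}.

To locate the eigenvalues we differentiate a weighted Dirichlet integral along the
adjoint flow (Section~\ref{s-t2}). Calculations of this type are known for
isotropic equations from Otto and Westdickenberg \cite{OW}, and with nonlinear
mobilities from \cite{DNS,CLSS,AMS}. We use a different mobility for each axis,
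chosen so that every trace of the unknown profile in the zeroth order term
cancels. Finally, Section~\ref{s-t3} uses a second idea of \cite{DKM}: a weight
moves the essential spectrum away from $-1$. This makes the isotropic picture
stable under changes of the exponents.

We quote three facts from \cite[Thms.~1.1, 1.2, 2.1 and \S7]{FVV}, all valid under
\eqref{range}.
\begin{enumerate}
\item[(F1)] Each nonnegative $u_0\in L^1$ has a unique weak energy solution
$u\in C([0,\infty[;L^1)$. The flow preserves mass and order. If
$u_0\not\equiv0$, then $u$ is positive and smooth for $t>0$.
\item[(F2)] There is exactly one self-similar solution of each positive mass. Its
profile is positive, smooth, even in each $y_i$, and nonincreasing in each
$|y_i|$.
\item[(F3)] $\|u(t)-U(t)\|_{L^1}\to0$ as $t\to\infty$.
\end{enumerate}
We also use the following result \cite[Cor.~IV.2.11, Thm.~V.3.1]{EN}.
\begin{enumerate}
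\item[(S)] Suppose a strongly continuous semigroup has essential growth bound less
than $\omega$. Then the spectrum of its generator in $\{\re\ge\omega\}$ consists of
finitely many eigenvalues of finite algebraic multiplicity, and the growth bound
on the complementary spectral subspace is less than $\omega$.
\end{enumerate}
Subscripts $i,j$ on $F,\psi,\varphi$ denote partial derivatives, whereas $F_k$
and $F_l$ are the rescaled profiles listed in Table~\ref{tab}.

\begin{table}[ht]\footnotesize
\begin{tabular}{|ll|}\hline
$D_k$ & the dilation $y_i\mapsto k^{\eps_i/2}y_i$; it multiplies $\rho$ by $k$
        and volume by $k^{E/2}$\\
$F$, $F_k$, $V$ & the profile with $F(0)=1$; $F_k=kF(D_k\,\cdot)$;
        $V=\lim_{k\to\infty}F_k$\\
$U_k$ & the self-similar solution with profile $F_k$\\
$w$ & the relative error $v/F-1$\\
$L$, $\Lr$, $S$ & the linearization acting on $v-F$, the same acting on $w$,
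        and $S(\tau)=e^{\tau\Lr}$\\
$\|\cdot\|_j$ & the $C^j$ norm on the cigar $\M=(\Rn,g)$\\
$X$, $X_0$, $X_1$ & bounded uniformly continuous functions; zero mass;
        zero mass and first moments\\
$\theta$ & the eigenfunction generated by time translation\\ \hline
\end{tabular}
\caption{\sl Principal symbols}\label{tab}
\end{table}

\section{The profile and its tail}\label{s-prof}

The conclusions of this section are essentially those of \cite{FVV,V}. We give
proofs because we need derivative bounds, and constants that are locally uniform
in the exponents.

Equations \eqref{afd} and \eqref{resc} are invariant under
$u\mapsto k\,u(\cdot,D_k\,\cdot)$, which multiplies the mass by $k^{1-E/2}$.
From now on $F$ is the profile with $F(0)=1$, so $F\le1$. The $F_k$ exhaust all
profiles, and after scaling we may assume that $u$ has the mass of $F$. Applying
(F3) to ordered data shows that $F_k$ is nondecreasing in $k$. By \eqref{exps},
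\begin{equation}\label{Uk}
U_k(t,x)=F_{kt^{-\alpha}}(x/\sqrt t\,).
\end{equation}

\begin{lemma}[Comparison on unbounded domains]\label{comp}
Let $u_1,u_2$ be positive classical solutions of \eqref{afd} in
$]0,T]\times\Omega$, with $\sup_t\int_\Omega u_1<\infty$. Suppose that
$u_1\le u_2$ near each point of $]0,T]\times\p\Omega$, and that
$\int_\Omega(u_1-u_2)_+\to0$ as $t\to0$. Then $u_1\le u_2$.
\end{lemma}

\begin{proof}
Extend the positive parts by zero outside $\Omega$. Kato's inequality gives
$\p_t(u_1-u_2)_+\le\sum_im_i^{-1}\p_i^2(u_1^{m_i}-u_2^{m_i})_+$. Test this with
$\zeta(D_{1/R}x)$, where $\zeta\in C_c^\infty$ is nonnegative and equals $1$ near
the origin. By H\"older's inequality the $i$th term on the right is at most
$CR^{-\eps_i}R^{\eps_iE/2}$, which tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lemma}[Tail of the profile]\label{prof}
With constants that are locally uniform in the exponents,
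\begin{equation}\label{Fb}
\frac c{1+\rho}\le F\le\frac C{1+\rho},\qquad
|\p^\gamma F|\le C_\gamma F^{1+\gamma\cdot\eps/2}
\end{equation}
for all multi-indices $\gamma$. As $k\to\infty$, $F_k$ converges in
$C^\infty_{\rm loc}(\Rn\setminus\{0\})$ to a positive function $V$ satisfying
$kV(D_ky)=V(y)$ for all $k>0$.
\end{lemma}

\begin{proof}
For $a>0$ the function $\big(2(1+m_i)t/(\eps_i(x_i-a)^2)\big)^{1/\eps_i}$ solves
\eqref{afd} in $\{x_i>a\}$ and is infinite on the boundary. By Lemma~\ref{comp} it
dominates $U$ there. Letting $a\to0$ gives $F\le C|y_i|^{-2/\eps_i}$ for each $i$,
and hence the upper bound.

The function $f=(F-\frac12)_+$ satisfies, in the weak sense,
\[
\sum_i\p_i(a_i\p_if)+\sum_i\beta_iy_i\p_if\ge-\alpha,\qquad
a_i=\max\{F,\tfrac12\}^{-\eps_i}\in[1,2].
\]
The local maximum principle \cite[Thm.~8.17]{GT} yields
$\frac12\le C(r^{-n/2}\|f\|_{L^2(B_{2r})}+r^2)$ for $r\le1$. Fixing $r$ small, we
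find that $\{F>\frac12\}\cap B_{2r}$ has measure at least $c$. This set therefore
contains a point with all $|y_i|\ge c'$. By (F2), $F\ge\frac12$ on a fixed cube
about the origin. The lower bound follows because
$F(D_ky)=F_k(y)/k\ge F(y)/k$ for $k\ge1$.

Thus the $F_k$, $k\ge1$, lie between two positive constants on
$\{\frac14<\rho<4\}$, where they solve one and the same elliptic equation. The De
Giorgi and Schauder estimates bound all their derivatives on
$\{\frac12<\rho<2\}$, and all derivatives of $F$ on $\{\rho<2\}$. This is the
second part of \eqref{Fb}. The same estimates on other annuli upgrade the monotone
convergence of $F_k$ to smooth convergence. The limit is homogeneous because
$kF_l(D_k\,\cdot)=F_{kl}$.
\end{proof}

\begin{lemma}[Convergence without a rate; cf.~\cite{V}]\label{acre}
If $u_0$ satisfies \eqref{tail}, then $\Err(t)\to0$. If $v$ solves \eqref{resc}
and $F/2\le v(0)\le2F$, then $F/C\le v(\tau)\le CF$ for all $\tau\ge0$, with $C$
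independent of $v$.
\end{lemma}

\begin{proof}
By \eqref{Uk} and \eqref{Fb}, $U_k(s,x)$ is comparable to
$(s^\alpha/k+\rho(x/\sqrt s))^{-1}$. Also $\rho(x/\sqrt s)\le
s^{-1/\eps_n}\rho(x)$ for $s\ge1$, with the reverse inequality for $s\le1$.
Choosing first $s$ and then $k$, we can therefore place $U_k(s)$ above any
multiple of $F$, or below any positive multiple of $F$. Since the flow preserves
order, this proves the second assertion. It also gives
$u(t)\le U_{k_+}(t+s_+)$ for suitable $k_+,s_+$.

For a lower barrier, let $c>0$ be the minimum of $u$ on
$[1,2]\times\{\rho\le1\}$. Choose $s\le1$ so small that $U_k(t)<c$ on
$\{\rho=1\}$ for all $t\le s$ and all $k$. Lemma~\ref{comp} gives
$U_k(s)\le u(1+s)$ in $\{\rho>1\}$. For small $k=k_-$ this also holds in
$\{\rho\le1\}$. Hence $u(t)\ge U_{k_-}(t-1)$ for $t\ge2$.

Because $|y_i\p_iF|\le CF$, a fixed time shift changes $U_k$ by a relative error
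$O(1/t)$. So $(1-o(1))F_{k_-}\le v(\tau)\le(1+o(1))F_{k_+}$. On $\{\rho=1\}$ we
have $(F_k/F)\circ D_l=F_{kl}/F_l\to1$ as $l\to\infty$. Therefore $v/F$ is close
to $1$ when $\tau$ and $|y|$ are large. On compact sets the two-sided bound makes
$v$ equicontinuous, and (F3) gives uniform convergence.
\end{proof}

\section{The linearized and the full equation on the cigar}\label{s-cigar}

The linearization of \eqref{resc} about $F$, and its formal adjoint, are
\[
Lh=\sum_i\big[\p_i^2(F^{-\eps_i}h)+\beta_i\p_i(y_ih)\big],\qquad
L^*\psi=\sum_i\big[F^{-\eps_i}\psi_{ii}-\beta_iy_i\psi_i\big].
\]
With $\Lr w:=F^{-1}L(Fw)$, the relative error $w=v/F-1$ satisfies
\begin{equation}\label{weq}
w_\tau=\Lr w+\NL(w),\qquad
\NL(w)=\frac1F\sum_i\p_i^2\Big[F^{m_i}\Big(\frac{(1+w)^{m_i}-1}{m_i}-w\Big)\Big].
\end{equation}

We cover $\M=(\Rn,g)$ by $\{\rho<2\}$ and the sets $D_l\{\frac12<\rho<2\}$,
$l\ge1$, using $D_l^{-1}$ as coordinate maps. In these charts $g$ reads
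$\sum F_l^{\eps_i}dz_i^2$. It is thus uniformly equivalent to the Euclidean
metric, with uniform bounds on all derivatives. The natural norms are
\[
\|w\|_j:=\sum_{|\gamma|\le j}\sup_{\Rn}F^{-\gamma\cdot\eps/2}|\p^\gamma w| ,
\]
and we write $C^\infty(\M)$ for the functions with all these norms finite. Let $X$
be the space of bounded, uniformly continuous functions on $\M$, with norm
$\|\cdot\|_0$. Mollifying in the charts shows that $C^\infty(\M)$ is dense in $X$.
We complexify $X$ when discussing spectra. By \eqref{Fb},
\begin{equation}\label{quad}
\|\NL(w)\|_0\le C\|w\|_2^2\qquad\text{if }\|w\|_0\le\tfrac12 .
\end{equation}

Call an operator
$\mathcal A=\sum_i(a_iF^{-\eps_i}\p_i^2+b_iF^{-\eps_i/2}\p_i)+c$ \emph{uniform} if
its coefficients $a_i,b_i,c$ belong to $C^\infty(\M)$ and $\inf a_i>0$. If the
coefficients depend on $\tau$, we ask for these bounds uniformly in $\tau$, and
for the same upper bounds on their time derivatives. By \eqref{Fb}, $\Lr$ and
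$L^*$ are uniform, and so is $F^{-s}\mathcal AF^s$ for every uniform $\mathcal A$
and every $s\in\R$.

\begin{lemma}[Linear estimates]\label{lin}
For uniform $\mathcal A$, bounded sub- and supersolutions of
$w_\tau=\mathcal Aw$ obey the comparison principle. Bounded solutions satisfy
\[
\|w(\tau)\|_j\le C_{j,s}\sup_{[\tau-s,\tau]}\|w\|_0\quad(0<s\le\tau),\qquad
\sup_{[0,1]}\|w\|_j\le C_j\|w(0)\|_{j+1}\quad(j\ge2).
\]
If $\mathcal A$ does not depend on $\tau$, it generates a positive, strongly
continuous semigroup on $X$, which is norm continuous for $\tau>0$.
\end{lemma}

\begin{proof}
For large $C$, the function $e^{C\tau}/F$ is a supersolution that tends to
infinity in space. Adding a small multiple of it reduces comparison to the
classical case. The two estimates are the Schauder estimates \cite[Ch.~IV]{LSU},
applied in each chart. Solutions exist by exhaustion with Dirichlet problems. For
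$w(0)\in C^\infty(\M)$, comparison gives $\|w(\tau)-w(0)\|_0=O(\tau)$, and strong
continuity follows by density. Norm continuity follows from the bound on
$w_\tau=\mathcal Aw$.
\end{proof}

\begin{lemma}[Nonlinear smoothing]\label{nonlin}
Let $w$ solve \eqref{weq} with $K^{-1}\le1+w\le K$ on a time interval. Then all
norms $\|w\|_j$ are bounded away from the initial time, and
\begin{equation}\label{smooth}
\|w(\tau)\|_2\le C_K\sup_{[\tau-1,\tau]}\|w\|_0 .
\end{equation}
If $w(0)$ lies in a bounded subset of $C^\infty(\M)$, the bounds extend to
$\tau=0$, and $\sup_{[0,1]}\|w\|_2\le C\|w(0)\|_3$.
\end{lemma}

\begin{proof}
The functions $l\,v(\tau,D_lz)$ solve \eqref{resc} and lie between two positive
constants on $\{\frac14<\rho<4\}$, uniformly in $l\ge1$. The H\"older and Schauder
estimates for uniformly parabolic equations in divergence form
\cite[Chs.~III--V]{LSU} bound all their derivatives. They do so up to the initial
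time if the data are smooth. The chart $\{\rho<2\}$ is treated in the same way.
Now write $((1+w)^{m_i}-1)/m_i=w\int_0^1(1+sw)^{-\eps_i}ds$. Then \eqref{weq}
becomes a linear homogeneous equation with a uniform operator, and
Lemma~\ref{lin} applies.
\end{proof}

Next we record the conservation laws. Suppose $|G_i|\le CF^{s-\eps_i}$ and
$|h|\le CF^s$. Integrate $\sum_i\p_i^2G_i$ or $\p_i(y_ih)$ against
$\zeta(D_{1/R}y)$, with $\zeta$ as in Lemma~\ref{comp}. The terms in which
derivatives fall on the cutoff are $O(R^{E/2-s})$. Against $y_j\zeta(D_{1/R}y)$
they are $O(R^{(E+\eps_j)/2-s})$. Taking $s=1$ we see that
\[
X_0:=\Big\{w\in X:\int Fw=0\Big\}
\]
is invariant under $S(\tau)=e^{\tau\Lr}$, that $S(\tau)$ preserves $\int Fw$ on all
of $X$, and that $\NL$ takes values in $X_0$. If $E+\eps_n<2$, then
\[
X_1:=\Big\{w\in X_0:\int y_jFw=0\ \text{ for all }j\Big\}
\]
is also invariant and contains the values of $\NL$. In that case the same
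argument, with the upper barrier from Lemma~\ref{acre}, shows that \eqref{afd}
conserves the center of mass of data satisfying \eqref{tail}.

\section{The spectral gap of the linearized flow}\label{s-spec}

Differentiating $U$ with respect to $x_j$ and $t$ gives two kinds of
eigenfunctions in $X_0\cap C^\infty(\M)$:
\begin{equation}\label{modes}
\Lr\frac{F_j}F=-\beta_j\frac{F_j}F,\qquad \Lr\theta=-\theta,\qquad
\theta:=-\frac1F\sum_i\beta_i\p_i(y_iF).
\end{equation}

\begin{lemma}[Time translation as a barrier]\label{barrier}
There is a nonnegative $\chi\in C_c^\infty(\Rn)$ such that the semigroup $S_\chi$
generated by $\Lr-\chi$ satisfies $\|S_\chi(\tau)\|\le Ce^{-\tau}$ on $X$.
\end{lemma}

\begin{proof}
Let $\Pi:=F+\frac12\sum\eps_iy_iF_i$. On $\{\rho=1\}$,
\[
\frac\Pi F(D_lz)=1+\frac12\sum_i\eps_iz_i\,\p_i\log F_l(z)
\ \longrightarrow\ 1+\frac12\sum_i\eps_iz_i\,\p_i\log V(z)=0
\]
uniformly as $l\to\infty$, by Lemma~\ref{prof} and the homogeneity of $V$. Thus
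$\Pi/F\to0$ at infinity. By \eqref{exps} and the inequalities $y_iF_i\le0$,
\[
F\theta=-\alpha\Pi-\frac12\sum_iy_iF_i\ \ge\ -\alpha\Pi+\frac{F-\Pi}{\eps_n}.
\]
So $\theta>1$ outside a compact set. Choose $\tilde\theta\in C^\infty(\M)$ with
$\tilde\theta\ge1$ everywhere and $\tilde\theta=\theta$ near infinity. Then
$\Lr\tilde\theta+\tilde\theta$ has compact support, so it is at most
$\chi\tilde\theta$ for a suitable $\chi$. Now $e^{-\tau}\tilde\theta$ is a
supersolution for $\Lr-\chi$, and it is bounded above and below by multiples of
$e^{-\tau}$.
\end{proof}

\begin{theorem}[Spectral gap]\label{gap}
The essential growth bound of $S$ on $X$, on $X_0$, and on $X_1$ when the latter is
defined, is at most $-1$. Let $-\lambda_*$ be the growth bound of $S$ on $X_0$.
Then $0<\lambda_*\le\min\{1,\beta_1\}$, and $-\lambda_*$ is the largest real part
of an eigenvalue of $\Lr$ in $X_0$.
\end{theorem}

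\begin{proof}
In Duhamel's formula
\begin{equation}\label{duh}
S(\tau)=S_\chi(\tau)+\int_0^\tau S_\chi(\tau-s)\,\chi\,S(s)\,ds ,
\end{equation}
the operator $\chi S(s)$ is compact for $s>0$, by Lemma~\ref{lin} and the
Arzel\`a--Ascoli theorem. The integrand is bounded, and norm continuous for
$0<s<\tau$, so the integral is compact. Lemma~\ref{barrier} now gives the first
claim on $X$. Composing with a bounded projection onto $X_0$ or $X_1$ gives it on
these invariant subspaces of finite codimension.

In view of (S) and \eqref{modes}, it remains to exclude an eigenfunction
$w\in X_0$ with $S(\tau)w=e^{-\lambda\tau}w$ and $\re\lambda\le0$. For such a $w$
we have $|w|\le|S(1)w|\le S(1)|w|$. The two outer functions have the same integral
against $F$, so equality holds everywhere. Multiply $w$ by a unimodular constant to
make $S(1)w$ nonnegative at the origin. Then $S(1)(|w|-\re w)$ vanishes at the
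origin, and the strong maximum principle forces $w=|w|$. Since $\int Fw=0$, we get
$w=0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s-t1}

We first show that linear decay passes to the nonlinear flow without loss.

\begin{prop}[Nonlinear decay]\label{nl}
Let $Y$ be $X_0$ or $X_1$, and suppose $\|S(\tau)|_Y\|\le Ce^{-\lambda\tau}$ with
$\lambda>0$. There are $\omega_0,C>0$ with the following property. Let $w$ solve
\eqref{weq} for $\tau\ge\tau_0$, stay bounded in $C^\infty(\M)$, and satisfy
$w(\tau_0)\in Y$ and $\omega:=\sup_{[\tau_0,\tau_0+1]}\|w\|_2\le\omega_0$. Then
\[
\|w(\tau)\|_2\le C\omega\,e^{-\lambda(\tau-\tau_0)}\qquad(\tau\ge\tau_0).
\]
In particular, data satisfying \eqref{tail} give $\Err(t)=O(t^{-\lambda})$,
provided their center of mass vanishes in case $Y=X_1$.
\end{prop}

\begin{proof}
The function $A(T):=\sup_{\tau_0\le\tau\le T}e^{\lambda(\tau-\tau_0)}\|w(\tau)\|_2$
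is continuous. As long as $A(T)\le\frac12$, the formula
\begin{equation}\label{voc}
w(\tau)=S(\tau-\tau_0)w(\tau_0)+\int_{\tau_0}^\tau S(\tau-s)\NL(w(s))\,ds
\end{equation}
and \eqref{quad} give
$\|w(\tau)\|_0\le C(\omega+A(T)^2)e^{-\lambda(\tau-\tau_0)}$ for $\tau\le T$,
because $\NL(w)\in Y$. By \eqref{smooth}, $A(T)\le C_1(\omega+A(T)^2)$ for some
$C_1\ge1$. Since $A(\tau_0)\le\omega$, continuity yields $A(T)\le2C_1\omega$ for
all $T$ if $\omega_0$ is small. For data satisfying \eqref{tail}, Lemmas
\ref{acre} and \ref{nonlin} supply the hypotheses when $\tau_0$ is large.
\end{proof}

Part (a) of Theorem~\ref{t1} follows from Theorem~\ref{gap} and
Proposition~\ref{nl}.

For (b), let $\lambda_*<1$. Let $P$ be the spectral projection in $X_0$ belonging
to the eigenvalues of real part $-\lambda_*$. By (S) it has finite rank, and
$\|S(\tau)(1-P)\|\le Ce^{-(\lambda_*+\delta)\tau}$ on $X_0$ for some
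$\delta\in\,]0,\lambda_*[$. On the range of $P$ the semigroup extends to a group,
with $\|S(\tau)P\|\le C(1+|\tau|)^Ne^{-\lambda_*\tau}$ for all $\tau\in\R$ and some
$N$. Choose $\lambda<\lambda_*$ with $2\lambda>\lambda_*+\delta$.
Proposition~\ref{nl} gives $\|\NL(w(s))\|_0=O(e^{-2\lambda s})$, so we may define
\begin{equation}\label{winf}
w_\infty:=S(-\tau_0)Pw(\tau_0)+\int_{\tau_0}^\infty S(-s)P\NL(w(s))\,ds .
\end{equation}
By \eqref{voc}, the difference $w(\tau)-S(\tau)w_\infty$ equals
\[
S(\tau-\tau_0)(1-P)w(\tau_0)+\int_{\tau_0}^\tau S(\tau-s)(1-P)\NL\,ds
-\int_\tau^\infty S(\tau-s)P\NL\,ds,
\]
which is $O(e^{-(\lambda_*+\delta)\tau})$. Writing $S(\tau)w_\infty$ in Jordan form
and putting $\tau=\log t$ proves (b).

For (c), suppose first that $\lambda_*=1$. Then $u(t)=U(t+1)$ has
$t\,\Err(t)\to\|\theta\|_0>0$. If $\lambda_*<1$, take a real $w_0\ne0$ in the range
of $P$. It belongs to $C^\infty(\M)$ by Lemma~\ref{lin}. Solve \eqref{resc} with
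$v(0)=F(1+aw_0)$, where $a>0$ is small. By Lemmas \ref{acre} and \ref{nonlin},
Proposition~\ref{nl} applies with $\tau_0=0$ and $\omega\le Ca$. Then \eqref{winf}
gives $w_\infty=aw_0+O(a^2)\neq0$. Hence $e^{\lambda_*\tau}\|w(\tau)\|_0$ is
bounded below for large $\tau$. This solution of \eqref{afd} starts at $t=1$.
Shifting it to start at $t=0$ changes $\Err$ by $O(1/t)$, which is negligible. Other
masses are reached by scaling. \qed

\section{Dissipation along the adjoint flow. Proof of Theorem \ref{t2}}
\label{s-t2}

Assume \eqref{mc}. Then $E<1$, so $X_1$ is defined. Also $n\eps_1\le E<2-E$, which
says that $\beta_1<1$. Put
\[
q=1+\eps_1,\qquad \mu_j=q-\eps_j\in\,]0,1],\qquad \kappa_{ij}=q-\eps_i-\eps_j,
\qquad \En(\psi)=\frac12\sum_j\eps_j\int F^{\mu_j}\psi_j^2 .
\]
For real $\psi^0\in C_c^\infty(\Rn)$ let $\psi(\tau)=e^{\tau L^*}\psi^0$. Applying
Lemma~\ref{lin} to $F^{-s}L^*F^s$ shows that, on bounded time intervals, $\psi$ and
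its derivatives are $O(F^s)$ for every $s$. This justifies all integrations by
parts below, and it gives the duality
\begin{equation}\label{dual}
\int F\,(S(\tau)w)\,\psi^0=\int Fw\,\psi(\tau),\qquad w\in X .
\end{equation}

\begin{lemma}[Dissipation inequality]\label{diss}
Under \eqref{mc} there is $c>0$ such that
\[
\frac d{d\tau}\En(\psi)+2\beta_1\En(\psi)\le-c\sum_{i,j}\int F^{\kappa_{ij}}\psi_{ij}^2 .
\]
\end{lemma}

\begin{proof}
\emph{The identity.} Fix $j$, and write $\mu=\mu_j$ and
$\nu_j=\frac12\mu_j(1-\mu_j)\ge0$. The second order part of $L^*$ contributes to
$\frac d{d\tau}\frac12\int F^\mu\psi_j^2$ the amount
\[
-\sum_i\int F^{\kappa_{ij}}\Big[\psi_{jj}\psi_{ii}+\mu\frac{F_j}F\psi_j\psi_{ii}\Big].
\]
The drift contributes
$-\beta_j\int F^\mu\psi_j^2+\frac12\int\psi_j^2\sum_i\beta_i\p_i(y_iF^\mu)$. The
stationary equation for $F$ gives
\[
\sum_i\beta_i\p_i(y_iF^\mu)=\alpha(1-\mu)F^\mu-\mu F^{\mu-1}\sum_i\p_i(F^{-\eps_i}F_i),
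\]
and our choice of $\mu_j$ makes $-\beta_j+\frac\alpha2(1-\mu_j)=-\beta_1$ for every
$j$. After one more integration by parts, the contribution of the drift is
\[
-\beta_1\int F^\mu\psi_j^2+\sum_i\int F^{\kappa_{ij}}
\Big[-\nu_j\frac{F_i^2}{F^2}\psi_j^2+\mu\frac{F_i}F\psi_j\psi_{ij}\Big].
\]
Introduce the quantities
\[
g_i=F^{-\eps_i/2}\frac{F_i}F,\quad \xi_j=F^{-\eps_j/2}\psi_j,\quad
Z_{ij}=F^{-(\eps_i+\eps_j)/2}\psi_{ij},\quad W_{ij}=\xi_j(g_iZ_{ij}-g_jZ_{ii}),
\]
and note that $W_{jj}=0$. We have shown that
\[
\frac{d\En}{d\tau}+2\beta_1\En=-\int F^q\sum_{i,j}\eps_j
\big[\nu_jg_i^2\xi_j^2+Z_{ii}Z_{jj}-\mu_jW_{ij}\big].
\]
For $i\ne j$ the expression
\[
F^q\big[Z_{ij}^2-Z_{ii}Z_{jj}+\kappa_{ij}W_{ij}\big]
=\p_i(F^{\kappa_{ij}}\psi_j\psi_{ij})-\p_j(F^{\kappa_{ij}}\psi_j\psi_{ii})
\]
integrates to zero. So for arbitrary constants $s_{ij}$ we have
$\frac{d\En}{d\tau}+2\beta_1\En=-\int F^qQ$, where
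\[
Q=\sum_j\eps_j\big[\nu_j|g|^2\xi_j^2+Z_{jj}^2\big]
+\sum_{i\ne j}\eps_j\big[s_{ij}Z_{ij}^2+(1-s_{ij})Z_{ii}Z_{jj}
-(\mu_j-s_{ij}\kappa_{ij})W_{ij}\big].
\]
It remains to choose the $s_{ij}$ so that $Q\ge c\sum Z_{ij}^2$.

\emph{The case $E+\eps_n-\eps_1<1$.} Here
$\kappa_{ij}\ge1-\eps_j-(\eps_n-\eps_1)>E-\eps_j>0$, and therefore
$\sum_{i:\,i\ne j}\eps_i/\kappa_{ij}<1$ for each $j$. Take
$s_{ij}=\mu_j/\kappa_{ij}>0$. The terms $W_{ij}$ disappear, and
$1-s_{ij}=-\eps_i/\kappa_{ij}$. Since $\kappa_{ij}=\kappa_{ji}$,
\[
\sum_j\eps_jZ_{jj}^2-\sum_{i\ne j}\frac{\eps_i\eps_j}{\kappa_{ij}}Z_{ii}Z_{jj}
\ \ge\ \sum_j\eps_j\Big(1-\sum_{i:\,i\ne j}\frac{\eps_i}{\kappa_{ij}}\Big)Z_{jj}^2 ,
\]
which proves the claim.

\emph{The case $n=2$, $E<1$.} We may assume $d:=\eps_2-\eps_1>0$. Then $\mu_1=1$,
$\mu_2=1-d$ and $\kappa_{12}=m_2=m_1-d$. The hypothesis $E<1$ is equivalent to each
of the inequalities
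\begin{equation}\label{three}
\eps_2<m_1,\qquad 2\eps_1<1-d,\qquad 1+d<2m_1 .
\end{equation}
Set $r=2d\eps_1/m_1$, so that $r<2\eps_1<\mu_2$. Choose $s_{21}=1/m_2$ and
$s_{12}=(\mu_2-r)/m_2>0$. The coefficient of $Z_{11}Z_{22}$ in $Q$ is
$\eps_2(r-2\eps_1)/m_2=-2\eps_1\eps_2/m_1$. The only remaining $W$ term is
$-\eps_2rW_{12}$, and
\[
\eps_2r|W_{12}|\le\eps_2\nu_2|g|^2\xi_2^2+B(Z_{11}^2+Z_{12}^2),\qquad
B:=\frac{\eps_2r^2}{4\nu_2}=\frac{2d\,\eps_1^2\eps_2}{(1-d)m_1^2}.
\]
Hence
\[
Q\ge(\eps_1-B)Z_{11}^2-\frac{2\eps_1\eps_2}{m_1}Z_{11}Z_{22}+\eps_2Z_{22}^2
+\Big(\frac{\eps_1}{m_2}-B\Big)Z_{12}^2 .
\]
This form is positive definite if $B+\eps_1^2\eps_2/m_1^2<\eps_1$. By
\eqref{three},
\[
B+\frac{\eps_1^2\eps_2}{m_1^2}=\frac{\eps_1^2\eps_2}{m_1^2}\cdot\frac{1+d}{1-d}
<\frac{\eps_1\eps_2}{m_1}<\eps_1 .\qedhere
\]
\end{proof}

The energy $\En$ also controls the pairing in \eqref{dual} far out on the cigar.
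For integers $l\ge0$ let $I_l=D_{2^l}[-1,1]^n$.

\begin{lemma}[Tightness]\label{tight}
Let $\varphi$ be smooth, with mean zero over $I_0$. Then
\[
\int_{\Rn\setminus I_l}F|\varphi|\le C\,2^{-al}\,\En(\varphi)^{1/2},\qquad
a:=\tfrac12\big(1-\eps_1-\tfrac E2\big)>0 .
\]
\end{lemma}

\begin{proof}
The number $a$ is positive because $\eps_1\le E/2<\frac12$. The box $I_l$ has
volume $2^n2^{lE/2}$, and $F\ge c2^{-l}$ on it. Let $\bar\varphi_l$ be the mean of
$\varphi$ over $I_l$. The Poincar\'e inequality on a box gives
\[
\frac1{|I_l|}\int_{I_l}|\varphi-\bar\varphi_l|^2
\le\frac C{|I_l|}\sum_j2^{l\eps_j}\int_{I_l}\varphi_j^2
\le C\,2^{l(q-E/2)}\En(\varphi).
\]
Consecutive boxes have comparable volumes, and $q>E/2$. Summing the differences
$\bar\varphi_l-\bar\varphi_{l-1}$ therefore bounds the mean of $|\varphi|$ over
$I_l$ by $C2^{l(q-E/2)/2}\En(\varphi)^{1/2}$. Outside $I_{l-1}$ we have
$F\le C2^{-l}$. Thus the integral of $F|\varphi|$ over $I_l\setminus I_{l-1}$ is at
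most $C2^{-al}\En(\varphi)^{1/2}$, and we sum over the shells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We claim that the growth bound of $S$ on $X_1$ is less than $-\beta_1$. Suppose it
is not. Since $\beta_1<1$, Theorem~\ref{gap} and (S) provide $0\neq w\in X_1$ with
$S(\tau)w=e^{-\lambda\tau}w$ and $\re\lambda\le\beta_1$. Fix a real
$\psi^0\in C_c^\infty$, and let $\varphi(\tau)$ be $e^{\beta_1\tau}\psi(\tau)$ minus
its mean over $I_0$. By \eqref{dual} and $\int Fw=0$,
\begin{equation}\label{pair}
\Big|\int Fw\,\psi^0\Big|\le\Big|\int Fw\,\varphi(\tau)\Big|\qquad(\tau\ge0).
\end{equation}
Lemma~\ref{diss} shows that $\En(\varphi(\tau))\le\En(\psi^0)$, and that
$\sum\int F^{\kappa_{ij}}\varphi_{ij}^2$ is integrable over $\tau\in[0,\infty[$.
Along a suitable sequence $\tau\to\infty$, the Hessian of $\varphi(\tau)$ thus
tends to $0$ in $L^2_{\rm loc}$. By the Poincar\'e inequality and Rellich's
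theorem, a subsequence of $\varphi(\tau)$ converges in $L^2_{\rm loc}$, and its
limit $\varphi^\infty$ is affine. By Lemma~\ref{tight}, the right side of
\eqref{pair} converges to $|\int Fw\,\varphi^\infty|$, which vanishes because
$w\in X_1$. As $\psi^0$ was arbitrary, $w=0$. This contradiction proves the claim.

The translate $u_0(\cdot+\bar x)$ is centered and still satisfies \eqref{tail}.
Proposition~\ref{nl} with $Y=X_1$ gives $\Err(t;\bar x)=O(t^{-\beta_1-\delta})$ for
some $\delta>0$. By \eqref{Fb} and Taylor's formula,
\begin{equation}\label{shift}
\frac{U(t,x-\bar x)}{U(t,x)}=1-\sum_j\bar x_j\,t^{-\beta_j}\,\frac{F_j}F(y)
+O(t^{-2\beta_1})
\end{equation}
uniformly in $x$. This yields \eqref{corr} and $\Err(t)=O(t^{-\beta_1})$.
Theorem~\ref{t1}(c) then forces $\lambda_*\ge\beta_1$, and so $\lambda_*=\beta_1$.
\end{proof}

\section{Weighted spaces near the isotropic case. Proof of Theorem \ref{t3}}
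\label{s-t3}

A superscript $0$ marks objects belonging to the isotropic equation with exponent
$m$. Put $\eps=1-m$ and $p=2/\eps-n>0$. Then $m>\frac n{n+2}$ means $p>2$, and
\[
\beta^0=\frac{p+n}{2p},\qquad F^0=\Big(1+\frac{|y|^2}{2p}\Big)^{-1/\eps},\qquad
V^0=\Big(\frac{|y|^2}{2p}\Big)^{-1/\eps}.
\]
Since $p\ne2$, we can fix $\sigma$ strictly between $0$ and $\frac p2-1$ with
$|\sigma|<1$. Then
\[
\Lambda:=\frac{(p-\sigma)(2+\sigma)}{2p}>1 .
\]
Let $\eta=\sigma\eps/2$, and let $X^\eta=F^{-\eta}X$ carry the norm
$|w|_\eta:=\|F^\eta w\|_0$. By conjugation, Lemma~\ref{lin} applies on $X^\eta$. We
treat the two cases together by the following convention.
\begin{itemize}
\item If $p>2$, then $\vartheta:=\theta$, and $Y^\eta\subset X^\eta$ is defined by
the vanishing of the mass and the first moments of $Fw$.
\item If $p<2$, then $\vartheta:=0$, and $Y^\eta\subset X^\eta$ is defined by the
vanishing of the mass of $Fw$.
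\end{itemize}
We have $(F^0)^{1-\eta}=O(|y|^{\sigma-p-n})$, with $p-\sigma>2$ in the first case
and $p-\sigma>0$ in the second. So for exponents near $m$ the integrals above are
dominated by a fixed integrable function. The cutoff argument of
Section~\ref{s-cigar}, with $s=1-\eta$, shows that $Y^\eta$ is invariant.

We quote the isotropic result \cite[Thms.~8.2 and 8.5]{DKM}, in our time scale,
which is $2p$ times theirs. On $X^\eta$, the function $S^0(\tau)w$ is a finite sum
of eigenmodes plus a remainder $O(e^{-\Lambda\tau}|w|_\eta)$. For our choice of
$\sigma$, the decay rates of these modes are among $0$, $\beta^0$, $1$, $2\beta^0$
if $p>2$, and among $0$, $\beta^0$ if $p<2$. The coefficients of the modes with
rates $0$ and $\beta^0$ are multiples of the mass and the first moments of $F^0w$,
and the mode with rate $1$ is $\theta^0$. Note that $2\beta^0>1$ always, and that
$\beta^0>1$ if $p<2$. Hence we can fix $\delta>0$ with $1+3\delta<\Lambda$ such
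that, for each $w\in Y^\eta$, there is a constant $c$ with
\begin{equation}\label{iso}
|S^0(\tau)w-c\,e^{-\tau}\vartheta^0|_\eta\le Ce^{-(1+2\delta)\tau}|w|_\eta,
\qquad |c|\le C|w|_\eta .
\end{equation}

\begin{lemma}[Dependence on the exponents]\label{cont}
As all $m_i\to m$, we have $F\to F^0$ in $C^\infty_{\rm loc}(\Rn)$. There is a
nonnegative $\chi'\in C_c^\infty(\Rn)$ such that, for all exponents near $m$,
\begin{equation}\label{wb}
|S_{\chi'}(\tau)w|_\eta\le e^{-(1+3\delta)\tau}|w|_\eta .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{Fb} are uniform. Hence every limit point of $F$ is the profile of
an isotropic self-similar solution with value $1$ at the origin, and by (F2) it is
$F^0$.

Next we show that $F_l\to V^0$ in $C^\infty_{\rm loc}(\Rn\setminus\{0\})$ when
$m_i\to m$ and $l\to\infty$ simultaneously. Any limit point $G$ is a stationary
solution of the isotropic equation \eqref{resc} away from the origin. By
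\eqref{Fb}, the number $K:=\sup G/V^0$ is finite. Monotonicity in $l$ gives
$G\ge F^0_k$ for every $k$, so $G\ge V^0$. The rescalings $kG(D_k\,\cdot)$ are
solutions lying between $V^0$ and $KV^0$. Passing to a limit of these, we obtain
a solution $\tilde G\le KV^0$ which touches $KV^0$ at a point of the unit sphere.
At that point
\[
0=\tfrac1m\Delta\tilde G^m+\beta^0\operatorname{div}(y\tilde G)
\le\tfrac{K^m}m\Delta(V^0)^m+K\beta^0\operatorname{div}(yV^0)
=(K^m-K)\,\beta^0p\,V^0 .
\]
Hence $K\le1$, and $G=V^0$.

At a point $D_lz$ with $\rho(z)=1$, the quotient
$F^\eta\Lr F^{-\eta}=L(F^{1-\eta})/F^{1-\eta}$ equals the same expression formed
with $F_l$ and evaluated at $z$. By the preceding paragraph it converges to the
expression formed with $V^0$, which is
\[
|z|^{p+n-\sigma}\Big[\frac1{2p}\Delta|z|^{2+\sigma-p-n}
+\beta^0\operatorname{div}\big(z\,|z|^{\sigma-p-n}\big)\Big]=-\Lambda .
\]
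So $\Lr F^{-\eta}\le-(1+3\delta)F^{-\eta}$ outside a fixed ball, for all exponents
near $m$. Inside the ball the quotient is uniformly bounded. For a suitable
$\chi'$, the function $e^{-(1+3\delta)\tau}F^{-\eta}$ is therefore a supersolution
for $\Lr-\chi'$.
\end{proof}

\begin{lemma}[Decay in the weighted norm]\label{wdecay}
For exponents sufficiently near $m$, each $w\in Y^\eta$ admits a constant $c$ with
$|c|\le C|w|_\eta$ and
\[
|S(\tau)(w-c\vartheta)|_\eta\le Ce^{-(1+\delta)\tau}|w|_\eta .
\]
\end{lemma}

\begin{proof}
Let $[w]:=\inf_c|w-c\vartheta|_\eta$. Take a sequence of exponents tending to $m$,
indexed by a superscript $k$, and functions $w^k$ in the corresponding spaces
$Y^\eta$ with $|w^k|_\eta\le1$. The constants in Lemma~\ref{lin} are uniform in
$k$. Along a subsequence, $S^k(s)w^k$ therefore converges locally uniformly for
$s>0$ to a solution $w(s)$ of the isotropic linear equation. We have
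$|w(1)|_\eta\le C$, and $w(1)\in Y^\eta$ by dominated convergence. By uniqueness,
$w(s)=S^0(s-1)w(1)$ for $s\ge1$. So \eqref{iso} gives a constant $c$ with
$|c|\le C$ and $|w(s)-ce^{-s}\vartheta^0|_\eta\le Ce^{-(1+2\delta)s}$.

Apply Duhamel's formula \eqref{duh}, with $\chi'$ in place of $\chi$ and starting
at time $1$, to $S^k(s)(w^k-c\vartheta^k)$. The source term has fixed compact
support, so we can pass to the limit in it. By \eqref{wb}, for each $T\ge1$,
\begin{align*}
\limsup_{k\to\infty}\,[S^k(T)w^k]
&\le Ce^{-(1+3\delta)T}+C\int_1^Te^{-(1+3\delta)(T-s)}e^{-(1+2\delta)s}ds\\
&\le C_0e^{-(1+2\delta)T}.
\end{align*}
The constant $C_0$ is independent of $T$ and of the sequence. Fix $T$ with
$C_0e^{-\delta T}<1$. It follows that, for all exponents near $m$,
$[S(T)w]\le e^{-(1+\delta)T}|w|_\eta$ on $Y^\eta$. Since $\vartheta\in Y^\eta$ spans
an invariant subspace, we may replace $|w|_\eta$ by $[w]$ on the right, and
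iterate.

If $p<2$ this proves the lemma. If $p>2$, we obtain numbers $c_j$, with $c_0=0$,
such that $|S(jT)(w-c_j\theta)|_\eta\le Ce^{-(1+\delta)jT}|w|_\eta$. Comparing
consecutive inequalities and using $S(\tau)\theta=e^{-\tau}\theta$ gives
$|c_{j+1}-c_j|\le Ce^{-\delta jT}|w|_\eta$. Take $c=\lim c_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix exponents for which Lemma~\ref{wdecay} holds. Let $Y=X_1$ if $p>2$, and
$Y=X_0$ if $p<2$. We show that
\begin{equation}\label{sharp}
\|S(\tau)w\|_0\le Ce^{-\tau}\|w\|_0\qquad(w\in Y).
\end{equation}
As in the proof of \cite[Thm.~8.5]{DKM}, the weighted estimate controls the core
and a maximum principle controls the end of the cigar. Here the latter is
Lemma~\ref{barrier}, and $\chi$ is the function given there.

\emph{Case $p>2$.} Now $\eta>0$, so $Y\subset Y^\eta$ and $|w|_\eta\le\|w\|_0$.
Lemma~\ref{wdecay} gives
$\|\chi S(s)(w-c\theta)\|_0\le Ce^{-(1+\delta)s}\|w\|_0$. Inserting this in
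\eqref{duh} yields $\|S(\tau)(w-c\theta)\|_0\le Ce^{-\tau}\|w\|_0$. Since
$S(\tau)\theta=e^{-\tau}\theta$, this proves \eqref{sharp}.

\emph{Case $p<2$.} Now $\eta<0$, so the weighted norm is the stronger one. Choose
$\phi\in C_c^\infty$ with $\int F\phi=1$, and let $b(\tau)=\int FS_\chi(\tau)w$.
Then $b(0)=0$ and $b'=-\int F\chi S_\chi w$. Both $b$ and $b'$ are
$O(e^{-\tau}\|w\|_0)$. The function $r:=Sw-S_\chi w+b\phi$ vanishes at $\tau=0$ and
solves
\[
r_\tau=\Lr r+f,\qquad f:=\chi S_\chi w+b'\phi-b\,\Lr\phi .
\]
The source $f$ is supported in a fixed compact set, satisfies $\int Ff=0$, and is
$O(e^{-\tau}\|w\|_0)$. So $f(s)\in Y^\eta$, and Lemma~\ref{wdecay} gives
\[
\|r(\tau)\|_0\le|r(\tau)|_\eta\le C\|w\|_0\int_0^\tau e^{-(1+\delta)(\tau-s)}e^{-s}ds
\le Ce^{-\tau}\|w\|_0 .
\]
This proves \eqref{sharp} in the second case.

Proposition~\ref{nl} with $\lambda=1$ now gives $\Err(t;\bar x)=O(1/t)$. By
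\eqref{shift}, $\Err(t)=O(t^{-\min\{1,\beta_1\}})$. Theorem~\ref{t1}(c) shows that
$\lambda_*=\min\{1,\beta_1\}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMS} L.~Ambrosio, A.~Mondino and G.~Savar\'e. Nonlinear diffusion
equations and curvature conditions in metric measure spaces. \emph{Mem. Amer.
Math. Soc.} 262 (2019), no.~1270.

\bibitem{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and
J.~L. V\'azquez. Asymptotics of the fast diffusion equation via entropy estimates.
\emph{Arch. Ration. Mech. Anal.} 191 (2009), 347--385.

\bibitem{BGV} M.~Bonforte, G.~Grillo and J.~L. V\'azquez. Special fast diffusion
with slow asymptotics: entropy method and flow on a Riemann manifold. \emph{Arch.
Ration. Mech. Anal.} 196 (2010), 631--680.

\bibitem{CLSS} J.~A. Carrillo, S.~Lisini, G.~Savar\'e and D.~Slep\v{c}ev. Nonlinear
mobility continuity equations and generalized displacement convexity. \emph{J.
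Funct. Anal.} 258 (2010), 1273--1309.

\bibitem{CT} J.~A. Carrillo and G.~Toscani. Asymptotic $L^1$-decay of solutions of
the porous medium equation to self-similarity. \emph{Indiana Univ. Math. J.} 49
(2000), 113--142.

\bibitem{CV} J.~A. Carrillo and J.~L. V\'azquez. Fine asymptotics for fast
diffusion equations. \emph{Comm. Partial Differential Equations} 28 (2003),
1023--1056.

\bibitem{dPD} M.~del Pino and J.~Dolbeault. Best constants for
Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions.
\emph{J. Math. Pures Appl.} 81 (2002), 847--875.

\bibitem{DKM} J.~Denzler, H.~Koch and R.~J. McCann. Higher-order time asymptotics
of fast diffusion in Euclidean space: a dynamical systems approach. \emph{Mem.
Amer. Math. Soc.} 234 (2015), no.~1101. Numbering as in arXiv:1204.6434.

\bibitem{DM} J.~Denzler and R.~J. McCann. Fast diffusion to self-similarity:
complete spectrum, long-time asymptotics, and numerology. \emph{Arch. Ration.
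Mech. Anal.} 175 (2005), 301--342.

\bibitem{DNS} J.~Dolbeault, B.~Nazaret and G.~Savar\'e. A new class of transport
distances between measures. \emph{Calc. Var. Partial Differential Equations} 34
(2009), 193--231.

\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-parameter semigroups for linear
evolution equations}. Springer, 2000.

\bibitem{FVV} F.~Feo, J.~L. V\'azquez and B.~Volzone. Anisotropic fast diffusion
equations. \emph{Nonlinear Anal.} 233 (2023), 113298. Numbering as in
arXiv:2007.00122.

\bibitem{FVVs} F.~Feo, J.~L. V\'azquez and B.~Volzone. Asymptotic behaviour of
solutions and free boundaries of the anisotropic slow diffusion equation.
arXiv:2412.12295.

\bibitem{FVVm} F.~Feo, J.~L. V\'azquez and B.~Volzone. Self-similar solutions and
asymptotic behaviour for anisotropic diffusion in the mixed regime.
arXiv:2612.17226.

\bibitem{FK} A.~Friedman and S.~Kamin. The asymptotic behavior of gas in an
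$n$-dimensional porous medium. \emph{Trans. Amer. Math. Soc.} 262 (1980),
551--563.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential
equations of second order}. Springer, 2001.

\bibitem{GMM} M.~P. Gualdani, S.~Mischler and C.~Mouhot. Factorization of
non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.}
153 (2017).

\bibitem{KM} Y.~J. Kim and R.~J. McCann. Potential theory and optimal convergence
rates in fast nonlinear diffusion. \emph{J. Math. Pures Appl.} 86 (2006), 42--67.

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva.
\emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., 1968.

\bibitem{Otto} F.~Otto. The geometry of dissipative evolution equations: the porous
medium equation. \emph{Comm. Partial Differential Equations} 26 (2001), 101--174.

\bibitem{OW} F.~Otto and M.~Westdickenberg. Eulerian calculus for the contraction
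in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 37 (2005), 1227--1255.

\bibitem{SJ05} B.~H. Song and H.~Y. Jian. Fundamental solution of the anisotropic
porous medium equation. \emph{Acta Math. Sin. (Engl. Ser.)} 21 (2005), 1183--1190.

\bibitem{SJ06} B.~H. Song and H.~Y. Jian. Solutions of the anisotropic porous
medium equation in $\Rn$ under an $L^1$-initial value. \emph{Nonlinear Anal.} 64
(2006), 2098--2111.

\bibitem{V} J.~L. V\'azquez. The very singular solution for the anisotropic fast
diffusion equation and its consequences. arXiv:2310.20569.

\end{thebibliography}

\end{document}
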